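# Optimal (r,δ)-locally recoverable codes up to and beyond distance 2δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galindo, Hernando and Martín-Cruz constructed optimal $q$-ary $(r,\delta)$-LRCs with repair sets of size $q+1$ or $q+2$. We characterise all parameters that occur at unbounded length, which extends their list and corrects one item. At larger distances we raise their length from $q^2$ to the optimal order $q^3$ at distance $2(q+2)$, and we find the largest attainable distance asymptotically. We also determine, over prime fields, the exponent of the maximum length at distance $2\delta+2$. For distance 6 and fixed locality $r\ge5$ the maximum length is $q^{11/4-o(1)}$. The previous bounds were $\Omega(q^2)$ and $O(q^3)$.

## 1. Introduction

Codes are linear over $\mathbb F_q$. Throughout, $r,\delta\ge2$ and $N=r+\delta-1$.

A *repair set* of a code $C$ is a set $R$ of at most $N$ coordinates such that every nonzero word of $C|_R$ has weight at least $\delta$. The code is an $(r,\delta)$-LRC if its repair sets cover all coordinates. An $[n,k,d]$ LRC satisfies [PKLK]
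$$k+d+(\lceil k/r\rceil-1)(\delta-1)\le n+1,$$
and is *optimal* if equality holds. We assume $k>r$ and write $k=jr+\kappa$ with $1\le\kappa\le r$. Optimality then reads
$$n=jN+\kappa+d-1.\tag{1}$$
If $(n,k,d)$ satisfies (1), any LRC of length $n$, dimension at least $k$ and distance at least $d$ is an optimal $[n,k,d]$ code. We use this without comment.

### Previous results

**Distance at most $2\delta$.** The main theorems of [GHM] (4.11, 4.12, 4.16, 4.17) give optimal codes of unbounded length with $N\in\{q+1,q+2\}$. For $N=q+1$ they require $d-\delta$ even, $r$ odd unless $q$ is even, and arithmetic conditions on $n/N$. Wang and Yang [WY] showed that any nested pair of MDS codes gives optimal codes with $d\le2\delta$ and $N\mid n$. The nested pairs of length $q+1$ used in [GHM, LEL] have even codimension, and the explicit codes of [WY] have $d\le4$. For $N\mid n$, unbounded length forces $d\le2\delta$ [CMST].

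**Large distance.** Optimal $[mN,(m-s)r+1,sN]$ codes with $s\ge2$ appear in [LEL] for $N\le q+1$, and in [GHM] for $N=q+2$, $r=3$. Both need $m\le q$ and $(s+1)(r-1)\le N$. Ma, Qi and Wang [MQW] recently passed the second condition when $N\mid q-1$, with $m\le(q-1)/(r-1)$.

**Distance $2\delta+2$, with $r,\delta$ fixed.** For $r\ge\delta+3$, the best constructions I know have length $\Omega(q^\delta)$, and the best upper bound is $O(q^{\delta+1})$ [GXY, Jin, CMST, KWG]. For $\delta=2$ and $r=3$ the upper bound is $O(q^{3/2})$ [FCXF], while the constructions have linear length. Xiong and Lu [XL] pose this gap as an open problem.

### New results

Given $q,r,\delta$, call $d$ *admissible* if $\delta\le d\le\min(2\delta,N)$ and there are MDS codes $B\subseteq A\subseteq\mathbb F_q^N$ of distances $d$ and $\delta$.

**Theorem 1.**

(a) If $d$ is admissible, there is an optimal $[jN+v,\ jr+v-d+1,\ d]$ code for all $j\ge1$ and $d\le v\le N$.

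(b) Conversely, every optimal code with $n\ge(q^d+2r)N+d$ has admissible $d$ and parameters as in (a).

(c) Let $N=q+1$. Every $d\ne\delta+1$ with $\delta\le d\le\min(2\delta,N)$ is admissible. The value $\delta+1$ is admissible if and only if a $[q+2,r]$ MDS code exists.

(d) Let $N=q+2$ with $q\ge4$ even. The pairs $(r,d)=(3,q)$, $(3,q+2)$, $(q-1,4)$, $(q+1,2)$, $(q+1,4)$ are admissible, as is $(7,8)$ for $q=8$. If the MDS conjecture holds for $q$, there are no others.

Part (a) is the construction of [WY] followed by shortening. The main new points are the converse and the odd values of $d-\delta$ in (c). For example, there are optimal $[8m,4m-3,8]_7$ codes with $(r,\delta)=(4,5)$ for all $m\ge2$.

**Theorem 2.** Let $q\ge4$. Suppose that $N=q+1$ and $r\ge3$, or that $q$ is even, $N=q+2$ and $r=3$. Consider optimal codes of length $mN$.

(a) If $d>N$, then $d=sN\le q\delta$ and $k=(m-s)r+1$ for an integer $s$. In particular $s<q$.

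(b) Codes with $d=sN$ exist whenever
$$1\le s<m\le q\Big(1-\sqrt{2\ln(3q^r)/N}\Big).$$
If $r=3$ and $N=q+1$, they exist whenever $1\le s<m\le q-1$.

(c) If $3(r-1)\le N$, codes with $d=2N$ exist for all $3\le m\le q^{r-1}+1$, and for no $m>2q^{r-1}$.

(d) If $N=q+1$ and $2\delta<d\le N$, codes of distance $d$ exist for all $2\le m\le q^{\delta-1}/4^N$.

Part (a) is essentially known [HXC] and is included to show that (b) is sharp. The other parts improve on previous work as follows.

- For $r=o(q/\log q)$, the largest possible $s$ is $(1-o(1))q$. Previously about $q/(r-1)$ was attained. For $r=3$ and $N=q+1$ the largest $s$ is exactly $q-2$.
- In (c) the maximum length is $\Theta(q^r)$, against the previous length of about $q^2$. The $[80,19,20]_8$ code of [GHM] becomes a $[650,190,20]_8$ code with the same locality.
- The range in (d) is not reached in [GHM]. For fixed $\delta/q$ the length obtained is $q^{(1-o(1))\delta}$.

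**Theorem 3.** Fix $r$ and $\delta$. Let $L(q)$ be the largest length of an optimal $q$-ary $(r,\delta)$-LRC of distance $2\delta+2$. If $4\le r\le\delta+2$, then $L(q)$ is bounded. Otherwise put
$$\lambda=\begin{cases}3/2,& r\in\{2,3\},\\ \delta+1-2^{-\delta},& r\ge\delta+3.\end{cases}$$
Then $L(q)=O(q^\lambda)$ for all prime powers $q$, and $L(p)\ge p^{\lambda-o(1)}$ for primes $p$.

The upper bound assumes neither $N\mid n$ nor disjoint repair sets. I do not determine the exponent over non-prime fields, or the maximum length in Theorem 2 when $s\ge3$.

**Credit for methods.** Section 2 refines arguments of [SDYL, CMST]. Theorem 2(d) uses a greedy argument as in [GXY]. As I recall, the case $q=4$ of the construction in Theorem 2(c) occurs in the classification of quaternary LRCs; see [XZZM].

Section 5 concerns induced point-line matchings [HPVZ]. It uses the polynomial method with multiplicities, Behrend's sphere argument, and Pohoata's trace conditions in totally real fields [Poh]. I recall the exponent $D-2^{1-D}$ from an announcement on the finite field Nikodym problem, for which I have no reference. I therefore claim no priority for Proposition 6, or for Proposition 7 with a single point and line. Both are proved in full.

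## 2. The structure of optimal codes

Let $C$ be optimal. For a set $U$ of coordinates put $\rho(U)=\dim C|_U$ and $\nu(U)=|U|-\rho(U)$. The classical Singleton bound gives two facts.

**(F1)** If $\rho(U)<k$, then $\nu(U)\le n-k-d+1=j(\delta-1)$. If equality holds, $C$ shortened on $U$ is MDS of distance $d$. Indeed, this shortened code has length $n-|U|$, dimension $k-\rho(U)$ and distance at least $d$.

**(F2)** If adding a repair set $R$ to $U$ raises $\rho$, then it raises $\rho$ by at most $r$ and $\nu$ by at least $\delta-1$. Indeed, the words vanishing on $U$, restricted to $R\setminus U$, form a nonzero code of dimension $\rho(U\cup R)-\rho(U)$ and distance at least $\delta$.

Fix an inclusion-minimal cover of the coordinates by repair sets $R_1,\dots,R_M$.

**Lemma 4.** We have $M>j$. The union $U$ of any $i\le j$ members has $\rho(U)\le ir$ and $\nu(U)=i(\delta-1)$. If $i=j$, then $\rho(U)\ge k-r$.

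*Proof.* By (F2), $\rho(U)\le ir<k$, so $M>j$.

Any set $W$ with $\rho(W)\le ir$ satisfies
$$\nu(W)\le i(\delta-1).\tag{2}$$
To see this, add $j-i$ repair sets, each raising the rank. The rank stays at most $jr<k$, so (F1) and (F2) give (2).

Now induct on $i$, starting from $U=\emptyset$. Suppose $\nu(U)=i(\delta-1)$. By (2), every coordinate outside $U$ raises its rank. By minimality, any further member $R$ contains such a coordinate. Hence $\nu(U\cup R)\ge(i+1)(\delta-1)$. If $i<j$, equality holds by (2). If $i=j$, then (F1) forces $\rho(U\cup R)=k$, so $\rho(U)\ge k-r$. ∎

By Lemma 4 and (F1):

**(F3)** Shortening $C$ on the union $U$ of any $j$ members gives an MDS code of distance $d$ and dimension $k-\rho(U)\ge\kappa$. In particular, a $[d+\kappa-1,\kappa,d]$ MDS code exists.

Given $[N,r,\delta]$ MDS codes $A_1,\dots,A_m$ and linear maps $\phi_i:A_i\to\mathbb F_q^h$, put
$$\mathcal C(\phi_1,\dots,\phi_m)=\Big\{(c_i)\in\bigoplus A_i:\ \sum\phi_i(c_i)=0\Big\}.$$
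This is an $(r,\delta)$-LRC of dimension at least $mr-h$.

**Lemma 5.** Suppose $j\ge2r$, and put $s=M-j\ge1$ and $h=d-1-s(\delta-1)$. Then
$$(s-1)N+\delta\le d\le sN.$$
Moreover, there is a code $\mathcal C(\phi_1,\dots,\phi_m)$ of distance at least $d$, with this $h$ and with $m\ge M-2r$.

*Proof.* The *deficiency* of a family of $i$ members is $iN$ minus the size of their union. It does not decrease when members are added. By Lemma 4, any $j$ members cover at least $k-r+j(\delta-1)=jN-(r-\kappa)$ coordinates. So every family of at most $2r$ members has deficiency at most $r-\kappa<r$.

Call a member *bad* if it has size less than $N$ or meets another member. If a family omits a bad member, adding at most two members raises its deficiency. Starting from the empty family, this cannot be done $r$ times. So some family $\mathcal F$ of $i<2r$ members contains all the bad ones.

The total deficiency $MN-n$ equals that of $\mathcal F$, so $0\le MN-n\le r-\kappa$. With (1), this gives $sN-r+1\le d\le sN$, the stated inequality.

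By Lemma 4, $C$ restricts to an $[N,r,\delta]$ MDS code on each of the other $m=M-i$ members. Shortening $C$ on the union of $\mathcal F$ gives a subcode of their direct sum. Its redundancy is $n-k-i(\delta-1)=(j-i)(\delta-1)+d-1$. The direct sum has redundancy $m(\delta-1)$, so the subcode has codimension $h$ in it. Take the $\phi_i$ to be the components of the quotient map. ∎

## 3. Proof of Theorem 1

**(a)** Let $\phi:A\to A/B$ be the quotient map, and take $\mathcal C(\phi,\dots,\phi)$ with $j+1$ blocks. If a word has exactly one nonzero block, that block lies in $B$. A word with two or more has weight at least $2\delta$. So the distance is at least $d$. The dimension is $jr+N-d+1$. Now shorten $N-v$ coordinates, which preserves locality.

**(b)** By (1), $j\ge q^d+2r$, so Lemma 5 applies with $m>q^h$. Choose a word of weight $\delta$ in each $A_i$. Two of them have the same image, so $d\le2\delta$.

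Since $N>\delta$, Lemma 5 forces $s=1$. Thus $\delta\le d\le N$ and $h=d-\delta$. The code $B=\ker\phi_1\subseteq A_1$ has distance at least $d$ and dimension at least $r-h=N-d+1$. So it is MDS of distance $d$. Finally, $n\le(j+1)N$ and (1) give $d\le v\le N$ for $v=\kappa+d-1$.

**(c)** Let $A$ be the evaluation code of binary forms of degree $r-1$ at representatives of the points of $\mathbb P^1(\mathbb F_q)$. For $2\le h\le r-1$, take an irreducible form of degree $h$. It has no rational zero. Its multiples therefore form an MDS subcode $B\subset A$ of codimension $h$ and distance $\delta+h$. For $d=\delta$ take $B=A$.

If $B=\ker\phi\subset A$ is an MDS pair of codimension one, then $\{(c,\phi(c)):c\in A\}$ is a $[q+2,r,\delta+1]$ MDS code. Conversely, puncturing and shortening such a code at one coordinate gives the pair.

**(d)** Let $P=\{0\}\cup\{x\in\mathbb F_{q^2}:x^{q+1}=1\}$. The hyperoval code
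$$H=\{(a+bx+b^qx^q)_{x\in P}:\ a\in\mathbb F_q,\ b\in\mathbb F_{q^2}\}$$
is a $[q+2,3,q]$ MDS code [GHM, Lemma 4.7]. The first five cases come from the pairs $H\subseteq H$, $\langle\mathbf1\rangle\subset H$, $H^\perp\subseteq H^\perp$, $\mathbf1^\perp\subseteq\mathbf1^\perp$ and $H^\perp\subset\mathbf1^\perp$.

For $q=8$, let $H'$ be $H$ with its coordinates permuted by $x\mapsto x^2$. We have $\sum_{x\in P}1=0$, and $\sum_{x\in P}x^e=0$ for positive $e\equiv\pm1,\pm2,\pm3\pmod 9$. So $H'\subset H^\perp$, which gives $(r,d)=(7,8)$.

Under the MDS conjecture, $\dim A$ and $\dim B$ lie in $\{1,3,q-1,q+1\}$. The condition $r-\dim B\le\delta=q+3-r$ leaves only the listed cases. ∎

**A correction to [GHM].** Theorems 4.12(5) and 4.17(4) there assert optimal codes with $N=q+2$, $r=q-1$, $d=2z+1$ and $\kappa=q+2-2z$, for $z\in\{2,3\}$. By (F3), these would give $[q+2,\,q+2-2z]$ MDS codes.

For even $q\ge4$ there is no $[q+2,4]$ MDS code [Cas]. By duality this excludes $z=2$, and it also excludes $z=3$ for $q=8$. The remaining cases would contradict the MDS conjecture. The proof in [GHM] divides by $X$, which can create a nonzero entry at $X=0$.

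## 4. Proof of Theorem 2

Let $A$ be the $[N,r,\delta]$ code from the proof of Theorem 1(c) if $N=q+1$, and let $A=H$ if $N=q+2$. It contains a word $\mathbf e$ of weight $N$, given by an irreducible form of degree $r-1$ or by $\mathbf 1$.

**(a)** An MDS code of dimension at least 2 has distance at most $q$. So (F3) forces $\kappa=1$, and $\rho(U)=jr$ for the union $U$ of any $j$ members. By Lemma 4, $|U|=jN$. Thus any $j$ members have size $N$ and are disjoint.

Equation (1) gives $d=(m-j)N$. Shortening on $j-1$ members gives an $[N+d,\,r+1,\,\ge d]$ code. The Griesmer bound yields $N+d\ge d+d/q+r-1$, that is, $d\le q\delta$.

**(b)** Put $j=m-s$ and fix $Y\subset\mathbb F_q$ of size $m$. For each $y\in Y$, independently choose a uniformly random isomorphism $T_y:\mathbb F_q^r\to A$ subject to $T_y(1,0,\dots,0)=\mathbf e$.

For $u\ge0$, let $V_u$ be the space of polynomial tuples $f=(f_0,\dots,f_{r-1})$ with $\deg f_0\le u$ and $\deg f_i<u$ for $i\ge1$. It has dimension $ur+1$. Encode $f$ as $(T_yf(y))_{y\in Y}$. Let $Z(f)$ count the zero entries that lie in nonzero blocks.

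*Claim.* For some choice of the $T_y$, we have $Z(f)\le uN$ for all $u$ and all $f\in V_u$.

The case $u=0$ is clear. Fix $u\ge1$ and $f\in V_u$. Each block is either a fixed multiple of $\mathbf e$, contributing nothing, or is uniform on $A\setminus\langle\mathbf e\rangle$.

In the second case, the block vanishes on a given set of $i$ coordinates with probability $(q^{r-i}-1)/(q^r-q)\le q^{-i}$ if $1\le i\le r$, and with probability 0 if $i>r$. So its number $Z_y$ of zeros satisfies $\mathbb E(1+x)^{Z_y}\le(1+x/q)^N$ for $x\ge0$.

Put $\theta=m/q<1$ and $1+x=1/\theta$. Independence and Markov's inequality give
$$\Pr[Z(f)>uN]\le\theta^{uN}e^{(1-\theta)N}\le(\theta e^{1-\theta})^{uN}\le e^{-uN(1-\theta)^2/2}\le(3q^r)^{-u}.$$
Up to scalars, $V_u$ has fewer than $2q^{ur}$ nonzero elements. The total failure probability is therefore less than $\sum_{u\ge1}2\cdot3^{-u}=1$. This proves the claim.

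Now let $0\ne f\in V_j$ vanish at exactly $z$ points of $Y$. Dividing by the corresponding linear factors gives $g\in V_{j-z}$. The remaining blocks of $f$ are nonzero multiples of those of $g$. So the word of $f$ has at most $zN+Z(g)\le jN$ zeros. Thus $V_j$ gives an optimal $[mN,jr+1,sN]$ code.

For $r=3$ and $N=q+1$ we use an explicit construction on an elliptic quadric. Take $Y\subseteq\mathbb F_q^*$ of size $m$. At all $x\in\mathbb F_{q^2}$ with $x^{q+1}\in Y$, evaluate
$$f_0(x^{q+1})+x\,f_1(x^{q+1})+x^q\bar f_1(x^{q+1}).$$
Here $f_0\in\mathbb F_q[X]$ has degree at most $j$, $f_1\in\mathbb F_{q^2}[X]$ has degree less than $j$, and the bar conjugates coefficients. The values lie in $\mathbb F_q$.

The three terms have disjoint sets of exponents. So these polynomials form an $\mathbb F_q$-space of dimension $3j+1$, and each has degree at most $jN$. On the set $x^{q+1}=y$, such a function has the form $a+bx+b^qy/x$. It has at most two zeros there unless $a=b=0$. This gives the distance and the locality.

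**(c)** Let $\mathbb K=\mathbb F_{q^{r-1}}$. Identify $A$ with $\mathbb F_q\oplus\mathbb K$ so that $\mathbf e=(1,0)$. Choose pairwise $\mathbb K$-independent vectors $v_1,\dots,v_m\in\mathbb K^2$, and put
$$\phi_i(a,b)=(a,\,bv_i)\in\mathbb F_q\oplus\mathbb K^2.$$
The code $\mathcal C(\phi_1,\dots,\phi_m)$ has dimension at least $(m-2)r+1$.

If a nonzero word has some $b_i\ne0$, it has at least three nonzero blocks, and so weight at least $3\delta\ge2N$. Otherwise at least two of its blocks are nonzero multiples of $\mathbf e$. So the distance is at least $2N$.

For the upper bound we may assume $j=m-2\ge2$. By the proof of (a) and Lemma 4, the cover is a partition with MDS local codes. Hence $C=\mathcal C(\phi_1,\dots,\phi_m)$ with $h=2r-1$.

Consider the pairs $(i,c)$ where $c\in A_i$ is nonzero and has a zero entry. Their images $\phi_i(c)$ are distinct, since a coincidence gives a nonzero word of weight less than $2N$. By Bonferroni's inequality on $q$ coordinates, each $A_i$ has at least
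$$q(q^{r-1}-1)-\binom q2(q^{r-2}-1)\ge q^r/2$$
such words. So $mq^r/2\le q^{2r-1}$.

**(d)** Put $h=d-\delta\ge3$. Take $B\subset A$ of codimension $h$ as in the proof of Theorem 1(c), and a linear map $\phi:A\to\mathbb F_{q^h}$ with kernel $B$. We choose $\gamma_1,\gamma_2,\ldots\in\mathbb F_{q^h}$ in turn so that $\mathcal C(\gamma_1\phi,\dots,\gamma_m\phi)$ has distance at least $d$.

A tuple $(c_1,\dots,c_m)\in A^m$ of weight less than $d$ with $c_m\ne0$ has $\phi(c_m)\ne0$. It therefore forbids exactly one value of $\gamma_m$. Proportional tuples forbid the same value. Tuples with no other nonzero block forbid only 0.

Consider tuples with $u\ge1$ other nonzero blocks. There are at most $m^u/u!$ choices of blocks, and then at most $2^{(u+1)N}\le4^{uN}$ supports. Each support carries at most $q^{d-1-(u+1)(\delta-1)}=q^{h-u(\delta-1)}$ tuples. So the number of forbidden values is at most
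$$1+\frac{q^h}{q-1}\sum_{u\ge1}\frac{(m4^Nq^{1-\delta})^u}{u!}\le1+\frac{e-1}{3}\,q^h<q^h.\qquad∎$$

## 5. Points and lines

**Proposition 6.** Let $p_i\in\ell_i$, for $1\le i\le m$, be points and lines in $\mathbb P^D(\mathbb F_q)$ with $p_i\notin\ell_{i'}$ whenever $i\ne i'$. Then $m=O_D(q^{D-2^{1-D}})$.

*Proof.* At the cost of a factor $D+1$, we may assume that all $p_i$ lie in one affine chart $\mathbb A^D$. We work over $F=\overline{\mathbb F}_q$. Implied constants depend only on $D$.

We show by induction on $e$ that an irreducible variety $V\subseteq\mathbb A^D$ of dimension $e$ and degree $\Delta$ contains $O(\Delta q^{e-2^{1-e}})$ of the lines. Taking $V=\mathbb A^D$ then proves the proposition. The case $e=1$ holds because the lines are distinct.

Let $e\ge2$ and $P=\{p_i:\ell_i\subseteq V\}$. Let $F[V]_{\le t}$ be the space of functions on $V$ given by polynomials of degree at most $t$, and let $H(t)$ be its dimension. We use three facts.

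1. $H(t)\le\Delta\binom{t+e}{e}$. This is Chardin's bound [Cha].
2. $t\,(H(t)-H(t-1))\le D\,H(t-1)$. For a degree-compatible monomial order, $H(t)$ counts the standard monomials of degree at most $t$, and these are closed under division. Send a triple $(X^a,i,b)$, with $X^a$ standard of degree $t$ and $1\le b\le a_i$, to $(X^a/X_i^b,\,i)$. This map is injective.
3. For $x\in V$ with maximal ideal $\mathfrak m_x$, we have $\dim F[V]/\mathfrak m_x^\mu\ge\binom{\mu+e-1}{e}\ge\mu^e/e!$. Indeed, by Noether normalisation, the associated graded ring at $x$ contains a polynomial ring on $e$ linear forms.

Put $\mu=\lceil q^{2^{1-e}}\rceil\le q$, $T=\mu(q-1)-1$ and $U=q(\mu+D)$. Let $J=(X_1^q-X_1,\dots,X_D^q-X_D)$.

Every monomial of degree above $U$ is divisible by some $\prod X_i^{qb_i}$ with $\sum b_i=\mu$. So every polynomial is congruent modulo $J^\mu$ to one of degree at most $U$. By the Chinese remainder theorem, the map
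$$F[V]_{\le U}\longrightarrow\bigoplus_{x\in V\cap\mathbb F_q^D}F[V]/\mathfrak m_x^\mu$$
is therefore onto.

Let $W$ consist of the elements whose image is zero at every $x\notin P$. Fact 3 gives $\dim W\ge|P|\mu^e/e!$. Facts 1 and 2 give
$$H(U)-H(T)\le\frac{D(U-T)}{T+1}\,H(U)=O(\Delta q^e\mu^{e-1}).$$
If $W\cap F[V]_{\le T}=0$, then $\dim W\le H(U)-H(T)$. So $|P|=O(\Delta q^e/\mu)$, as required.

Otherwise take $0\ne f\in W$ of degree at most $T$. Each $\ell_i\subseteq V$ has $q-1$ rational affine points outside $P$, and $f|_{\ell_i}$ vanishes to order at least $\mu$ at each. Since $T<\mu(q-1)$, $f$ vanishes on $\ell_i$.

By Bézout's inequality, the components of $V\cap\{f=0\}$, all of dimension $e-1$, have total degree at most $\Delta\mu q$. Induction gives
$$|P|=O\big(\Delta\mu q\cdot q^{e-1-2^{2-e}}\big)=O\big(\Delta q^{e-2^{1-e}}\big).\qquad∎$$

To build codes we need many separated copies of a whole configuration of points and lines. Index the coordinates by $0,\dots,D-1$.

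**Proposition 7.** Let $D\ge2$ and $\varepsilon>0$. Let $\mathcal P,\mathcal V\subset\mathbb Z^D$ be finite, with $\alpha_0=1$ for all $\alpha\in\mathcal V$. For every large prime $p$ there is a family of at least $p^{D-2^{1-D}-\varepsilon}$ invertible affine maps of $\mathbb F_p^D$ such that
$$g'(\zeta)\notin g(\xi+\mathbb F_p\alpha)$$
for all distinct members $g,g'$, all $\zeta,\xi\in\mathcal P$ and all $\alpha\in\mathcal V$.

*Proof.* **The ring.** Fix $\omega=2^u$ with $4D/\omega<\varepsilon$, and fix $2u$ distinct primes $l_1,l_1',\dots,l_u,l_u'$. Choose $a_i\in\{l_i,\,l_i',\,l_il_i'\}$ that is a square modulo $p$. The ring $\mathcal O=\mathbb Z[\sqrt{a_1},\dots,\sqrt{a_u}]$ has rank $\omega$ and admits a homomorphism $\pi:\mathcal O\to\mathbb F_p$. Only finitely many rings occur as $p$ varies.

With $\sigma$ running over the $\omega$ real embeddings, put
$$\|x\|=\max_\sigma|\sigma x|,\qquad\tau(x)=\frac1\omega\sum_\sigma\sigma x\in\mathbb Z.$$
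The form $\tau(xy)$ is positive definite. Write $|x|_2=\tau(x^2)^{1/2}$. Then $1\le|x|_2\le\|x\|$ for $x\ne0$.

If $\pi(x)=0$, then $p$ divides the integer $\prod_\sigma\sigma x$. Hence
$$\pi(x)=0\ \text{ and }\ \|x\|<p^{1/\omega}\quad\Longrightarrow\quad x=0.\tag{3}$$

**The maps.** For $\zeta,\xi\in\mathcal P$ and $\alpha\in\mathcal V$, put $\gamma_i=\xi_i+(\zeta_0-\xi_0)\alpha_i-\zeta_i$. Fix an integer $K$ greater than every $4|\gamma_i|$. Set
$$\eta=\frac1{4DK},\quad E=2^{D-1},\quad X=\lfloor p^{1/(\omega E)}\rfloor,\quad Q_i=KX^{E-2^i}\ \ (0\le i<D).$$

Consider the tuples $(w_i,x_i)_{1\le i<D}$ of elements of $\mathcal O$ with $\|w_i\|\le\eta X^{2^{i-1}}$ and $\|x_i\|\le\eta X^E$. Since $\mathcal O$ is a lattice in $\mathbb R^\omega$, their number is
$$\Omega\big(X^{\omega(E-1)+\omega E(D-1)}\big)=\Omega(p^{D-1/E}).$$
For each tuple put $y_i=\sum_{l=i}^{D-1}Q_lw_l$, with $y_D=0$. Since $\|Q_lw_l\|\le\eta Q_{l-1}$, we have
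$$\|y_i\|\le D\eta\,Q_{i-1}.\tag{4}$$

The integers
$$\tau(x_i),\quad\tau(w_i),\quad\tau(w_i^2),\quad\tau(w_iy_{i+1})\qquad(1\le i<D)\tag{5}$$
have absolute value at most $X^E\le p^{1/\omega}$. Together they take $O(p^{4D/\omega})$ values. So, for large $p$, at least $p^{D-1/E-\varepsilon}$ tuples share all the values (5). To each of these tuples attach the invertible affine map
$$g(z)_0=z_0+\pi(y_1),\qquad g(z)_i=z_i+\pi(w_i)z_0+\pi(x_i)\quad(1\le i<D).$$

**Separation.** Suppose $g'(\zeta)=g(z)$ with $z\in\xi+\mathbb F_p\alpha$, where primes mark the tuple of $g'$. We show that the two tuples are equal.

Put $t=y_1'-y_1$, so that $\tau(t)=0$ by (5). Coordinate 0 gives $z_0=\zeta_0+\pi(t)$. Hence $z_i=\zeta_i+\gamma_i+\alpha_i\pi(t)$. Coordinate $i$ then says that $\pi(G_i)=0$, where
$$G_i=(x_i'-x_i)+\zeta_0(w_i'-w_i)-\alpha_it-w_it-\gamma_i .$$

We prove $G_i=0$ and $w_i'=w_i$ by induction on $i$. Assume $w_l'=w_l$ for $l<i$. Then $t=y_i'-y_i$, and (4) gives $\|w_it\|\le\eta X^E/2$. Also $\|x_i'-x_i\|\le2\eta X^E$, and the other terms of $G_i$ are $O(X^{E-1})$. So $\|G_i\|<X^E$ for large $p$, and $G_i=0$ by (3).

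Applying $\tau$ gives $\gamma_i=-\tau(w_it)$. Put $b=w_i'-w_i$, so that $t=Q_ib+y_{i+1}'-y_{i+1}$. Since the values (5) agree,
$$\tau(w_ib)=-\tfrac12|b|_2^2,\qquad\tau\big(w_i(y_{i+1}'-y_{i+1})\big)=-\tau(b\,y_{i+1}').$$
By (4), $|y_{i+1}'|_2\le Q_i/4$. If $b\ne0$, Cauchy–Schwarz gives
$$\gamma_i=\tfrac12Q_i|b|_2^2+\tau(b\,y_{i+1}')\ge Q_i|b|_2\big(\tfrac12|b|_2-\tfrac14\big)\ge K/4.$$
This contradicts the choice of $K$. So $b=0$, which completes the induction.

It follows that $t=0$. Then $\gamma_i=-\tau(w_it)=0$, and $G_i=0$ gives $x_i'=x_i$ for all $i$. ∎

## 6. Proof of Theorem 3

Let $d=2\delta+2$.

**Upper bound.** If $j<2r$, then $n$ is bounded by (1). Otherwise Lemma 5 gives $(s-1)N+\delta\le2\delta+2\le sN$. Since $N\ge\delta+1$, only two cases are possible:

- $s=1$, $r\ge\delta+3$ and $h=\delta+2$;
- $s=2$, $r\le3$ and $h=3$.

This settles $4\le r\le\delta+2$. In both remaining cases put $D=h-1$, so that $\lambda=D-2^{1-D}$.

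In $A_i$, the words supported on the first $\delta$ coordinates form a space of dimension 1. Those supported on the first $\delta+1$ form a space of dimension 2. The map $\phi_i$ is injective on both, since $\delta+1<d$. Their images give a point $p_i$ on a line $\ell_i$ of $\mathbb P^D(\mathbb F_q)$.

An incidence $p_i\in\ell_{i'}$ with $i\ne i'$ would give a nonzero word of weight at most $2\delta+1$. So Proposition 6 applies, and $n\le(m+2r)N=O(q^\lambda)$.

**Lower bound.** Take $h$ and $D$ as above, and let $p>N$ be prime. Define
$$A=\Big\{c\in\mathbb F_p^N:\ \sum_{a=1}^Nc_aa^e=0\ \text{ for }0\le e\le\delta-2\Big\},\qquad\phi(c)=\Big(\sum_{a=1}^Nc_aa^e\Big)_{e=\delta-1}^{\delta-1+D}.$$
The code $A$ is an $[N,r,\delta]$ MDS code.

For $S\subseteq\{1,\dots,N\}$, let $c^S$ be the word supported on $S$ with $c^S_a=\prod_{b\in S\setminus\{a\}}(a-b)^{-1}$. By Lagrange interpolation, $\sum_ac^S_aa^e$ is the coefficient of $X^{|S|-1}$ in the remainder of $X^e$ modulo $\prod_{a\in S}(X-a)$. This is the reduction of an integer independent of $p$. It equals 0 for $e<|S|-1$ and 1 for $e=|S|-1$. Therefore:

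- if $|S|=\delta$, then $c^S\in A$ and $\phi(c^S)=(1,P_S)$ with $P_S\in\mathbb Z^D$;
- if $|T|=\delta+1$, then $c^T\in A$ and $\phi(c^T)=(0,v_T)$, where $v_T\in\mathbb Z^D$ has first entry 1.

The words of $A$ supported on $S$ are the multiples of $c^S$. The words supported on $T$ are spanned by $c^T$ and any one $c^S$ with $S\subset T$.

Apply Proposition 7 to $\mathcal P=\{P_S\}$ and $\mathcal V=\{v_T\}$. We obtain maps $g_1,\dots,g_m$ with $m\ge p^{\lambda-\varepsilon}$. Let $\hat g_i$ be the linear automorphism of $\mathbb F_p^h$ with $\hat g_i(1,z)=(1,g_i(z))$, and put
$$C=\mathcal C(\hat g_1\phi,\dots,\hat g_m\phi).$$
Suppose $C$ has a nonzero word of weight at most $2\delta+1$. Since $3\delta\ge2\delta+2$, it has at most two nonzero blocks.

*One block.* This block has $\delta+h-1$ consecutive vanishing power sums, so its weight is at least $\delta+h$. If $h=\delta+2$, this is $2\delta+2$. If $h=3$ and $r\le3$, it exceeds $N$. Both are impossible.

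*Two blocks.* One block, say $i'$, has weight $\delta$, and after scaling it equals some $c^{S'}$. The other, say $i$, has weight at most $\delta+1$. So it equals $-(ac^S+bc^T)$ for some $S\subset T$ and $a,b\in\mathbb F_p$. The first coordinate of the parity check gives $a=1$. The others give $g_{i'}(P_{S'})=g_i(P_S+bv_T)$, contradicting Proposition 7.

Hence $C$ has length $mN$, dimension at least $mr-h$ and distance at least $2\delta+2$. These parameters satisfy (1), with $(j,\kappa)=(m-1,\,r-\delta-2)$ if $r\ge\delta+3$, and $(j,\kappa)=(m-2,\,2r-3)$ if $r\le3$. So $C$ is optimal, and $L(p)\ge p^{\lambda-\varepsilon}$ for all large primes $p$. ∎
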